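\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Za}{Z^{(\alpha)}}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the generalized selection theorem with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation $\di X^\e=a(X^\e)\,\di t+\e b(X^\e)\,\di Z$, $X^\e(0)=0$, where the
drift $a$ is repelling and regularly varying at zero with index $\beta\in(0,1)$, and the
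small jumps of the L\'evy process $Z$ are of $\alpha$-stable type, $\alpha\in(1,2)$.
Pavlyukevich and Pilipenko proved that, as $\e\to0$, the process $X^\e$ selects the maximal
or the minimal solution of $\di x=a(x)\,\di t$, with the same probabilities as in a model
equation with power drift and stable noise. We give a short proof of this theorem under the
original assumptions. After rescaling, the noise is bounded by a linear function of time.
Once the integral of the drift is above a steeper line it stays there, and the chain rule
identifies the limit. The proof needs no exit times, no strong Markov property and no
uniqueness theorem, and it quotes no result on the model equation.
\end{abstract}

\tableofcontents

\section{Introduction, setting, and the main result}

By Peano's theorem, continuity of $a$ is enough for the ordinary differential equation (ODE)
$\di x=a(x)\,\di t$ to be locally solvable. It is not enough for uniqueness: if
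$a(x)=|x|^\beta\operatorname{sgn}x$ with $\beta\in(0,1)$, a solution may rest at the origin
for any length of time and then leave in either direction. Noise typically removes this
ambiguity, see \cite{Zv74} for Brownian and \cite{TTW74} for L\'evy perturbations. The
\emph{selection problem} asks which of the deterministic solutions survive when the noise
is turned off.

For Brownian noise on the line, \cite{BB82} found that the two extremal solutions survive,
and computed their weights. Other proofs for power drifts are due to \cite{Tr13} and
\cite{DF14}. Symmetric stable noise was considered by \cite{FH14}. For a power drift and a
self-similar noise, \cite{PP18} reduced the question by scaling to the large time behaviour
of a single stochastic differential equation (SDE). \cite{PaP20} then showed that the answer
is unchanged for regularly varying drifts and jump measures and for multiplicative noise.
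Later work includes \cite{PP21} on several dimensions and \cite{MG24} on fractional noise.

The purpose of this paper is to give a simpler proof of the theorem of \cite{PaP20}.
It concerns the SDE
\begin{equation}\label{e:X}
X^\e(t)=\int_0^t a(X^\e(s))\,\di s+\e\int_0^t b(X^\e(s-))\,\di Z(s),\quad t\ge0,
\end{equation}
under the following assumptions, in which $l$ and $l_\nu$ are positive functions slowly
varying at infinity.

\medskip\noindent
\textbf{A}$_Z$: $Z$ is a L\'evy process with no Gaussian part. For some $\alpha\in(1,2)$ and
$C_\pm\ge0$ with $C_++C_->0$, its jump measure $\nu$ satisfies
\[
\frac{\nu([z,\infty))}{\rho(z)}\to C_+,\quad
\frac{\nu((-\infty,-z])}{\rho(z)}\to C_-\quad\text{as } z\downarrow0,
\qquad\text{where }\rho(z)=z^{-\alpha}l_\nu(1/z).
\]
\textbf{A}$_a$: $a$ is continuous, grows at most linearly, and $xa(x)>0$ for $x\neq0$. For
some $\beta\in(0,1)$ and $A_\pm>0$,
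\[
|a(\pm x)|\sim A_\pm x^\beta l(1/x)\quad\text{as } x\downarrow0.
\]
\textbf{A}$_b$: $b$ is bounded and continuous, and $b(0)>0$.

\medskip
Throughout, $X^\e$ is an arbitrary weak solution of \eqref{e:X}. Thus it is c\`adl\`ag and
adapted to a filtration $(\mathcal F_t)$ with respect to which $Z$ is a L\'evy process. The
probability space may depend on $\e$.

Since $\beta<1$ and $a$ grows at most linearly, the function
\begin{equation}\label{e:F}
F(x)=\int_0^x\frac{\di y}{|a(y)|}
\end{equation}
is an increasing homeomorphism of $\bR$. The maximal and the minimal solutions of
$\di x=a(x)\,\di t$, $x(0)=0$, are
\[
x^\pm(t)=F^{-1}(\pm t),\quad t\ge0.
\]

The weights of $x^\pm$ come from the \emph{model} equation
\begin{equation}\label{e:model}
\bar X^\e(t)=\int_0^t\bar a(\bar X^\e(s))\,\di s+\e\Za(t),\qquad
\bar a(\pm x)=\pm A_\pm x^\beta\ \text{ for }x\ge0.
\end{equation}
Here $\Za$ is the centred strictly $\alpha$-stable process whose jump measure has the tails
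$\nu^{(\alpha)}([z,\infty))=C_+z^{-\alpha}$ and
$\nu^{(\alpha)}((-\infty,-z])=C_-z^{-\alpha}$, $z>0$. The \emph{selection probabilities} are
\begin{equation}\label{e:p}
\bar p_\pm=\P\Big(\lim_{t\to\infty}\bar X^\e(t)=\pm\infty\Big).
\end{equation}
That they do not depend on $\e$ and add up to one goes back to \cite{PP18}. We shall prove
this in the following pathwise form.

\begin{thm}\label{t:model}
There are disjoint Borel sets $\Omega_\pm\subset D([0,\infty),\bR)$ with
$\P(\Za\in\Omega_+\cup\Omega_-)=1$ such that, for $z\in\Omega_\pm$, every c\`adl\`ag
solution of
\begin{equation}\label{e:y}
y(t)=\int_0^t\bar a(y(s))\,\di s+z(t),\quad t\ge0,
\end{equation}
tends to $\pm\infty$. Moreover, $\bar p_\pm=\P(\Za\in\Omega_\pm)$ for every $\e>0$ and every
solution of \eqref{e:model}.
\end{thm}

The main result reads as follows.

\begin{thm}[\cite{PaP20}]\label{t:main}
Under \emph{\textbf{A}}$_Z$, \emph{\textbf{A}}$_a$ and \emph{\textbf{A}}$_b$, any solutions
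$X^\e$ of \eqref{e:X} satisfy
\[
\Law X^\e\Rightarrow\bar p_-\delta_{x^-}+\bar p_+\delta_{x^+}
\quad\text{in } D([0,\infty),\bR)\text{ as }\e\to0.
\]
\end{thm}

\begin{rem}
The original proof studies the exit of $X^\e$ from a small box, restarts the noise at the
exit time, and bounds the solution by an auxiliary ODE through a comparison theorem. It also
truncates the jumps and the drift, and proves tightness of $X^\e$ separately. Here the
deterministic Lemma~\ref{l:barrier} and the chain rule take the place of all these steps.
In addition, the original proof relies on the uniqueness theorem of \cite{TTW74} and on the
theorem of \cite{PP18}. Theorem~\ref{t:model} takes the place of both.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The rescaling is that of \cite{PP18} and \cite{PaP20}, and
Lemma~\ref{l:Z} is a standard computation which also appears in the latter paper. The
splitting of jumps in Lemma~\ref{l:noise} is the device of \cite{Pr81}, used there as well.
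Step~2 in the proof of Theorem~\ref{t:model} adapts a monotonicity argument given for
fractional noise by \citet[Example~2]{PP18}; extremal solutions of an ODE driven by a
Brownian path, and their direction of escape, were studied by \cite{BaBu99}. The change of
variable $F$ is classical in the study of growth rates of SDEs, see \cite{GS72} and, for
stable noise, \cite{MPS26}. We apply it to the integral of the drift, so It\^o's formula is
not needed. To our knowledge, the use of a linear barrier and the time shift argument in
Step~3 of the proof of Theorem~\ref{t:model} are new for this problem.
\end{rem}

Here is the idea of the proof. Rescale time and space so that drift and noise are
comparable, and write the rescaled solution as $V^\e+N^\e$, where $V^\e$ is the integral of
the drift. Because $\alpha>1$, the noise satisfies $|N^\e(t)|\le Kt$ from $t=1$ up to the
rescaled time horizon. Because $\beta>0$, the drift integral of a model solution that escapes
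to $+\infty$ grows faster than linearly. So for any slope $M$, however large, $V^\e$ is above
the line $Mt$ at a time that does not depend on $\e$. It cannot return to the line, since
its own slope there would exceed $M$. From then on the noise is at most the fraction $K/M$
of the drift integral, which therefore solves the ODE up to a small relative error in speed.

Section~\ref{s:scale} introduces the scales, and Section~\ref{s:noise} contains the bound on
the noise. The barrier lemma and Theorem~\ref{t:model} are proved in
Section~\ref{s:barrier}, and Theorem~\ref{t:main} in Section~\ref{s:proof}.

\section{Preliminaries and the choice of scales}\label{s:scale}

Replacing $(\e,b)$ by $(\e b(0),b/b(0))$, we assume that $b(0)=1$. Replacing $l_\nu$ by an
equivalent function \citep[Theorem~1.3.1]{BGT87}, we assume that $\rho$ is continuous. We fix
a time horizon $T\ge1$. The letter $C$ denotes constants independent of $\e$.

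We use two facts about a continuous function $f\colon(0,\infty)\to(0,\infty)$ that is
regularly varying at zero with index $\gamma$ \citep[Theorems~1.5.2 and~1.5.6]{BGT87}. The
\emph{uniform convergence theorem} says that $f(xy)/f(x)\to y^\gamma$ as $x\downarrow0$,
locally uniformly in $y\in(0,\infty)$. \emph{Potter's bound} says that for all $\delta,L>0$,
\[
f(xy)/f(x)\le C_{\delta,L}\,(y^{\gamma-\delta}\vee y^{\gamma+\delta})
\quad\text{whenever } x,\,xy\in(0,L].
\]

Consider the continuous function $u\mapsto a(\e u)/\e-A_+u\rho(u)$ on $(0,\infty)$. For
fixed $\e$ it tends to $-\infty$ as $u\downarrow0$, since $\alpha>1$. For fixed $u$ it tends
to $+\infty$ as $\e\to0$, since $\beta<1$. Hence for small $\e$ it has a smallest zero
$u=u(\e)$, and $u(\e)\to0$. Define the space and time scales by $r=\e u$ and
$\tau=1/\rho(u)$. Both tend to zero, and
\begin{equation}\label{e:scales}
\frac r\tau=\frac{a(r)}{A_+}\to0,\qquad \frac\tau u=\frac1{u\rho(u)}\to0.
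\end{equation}
From now on $\e$ is so small that $u,r,\tau,\tau/u\le1$. Put
\[
Y^\e(t)=\frac{X^\e(\tau t)}r,\qquad Z_\e(t)=\frac{Z(\tau t)}u,\qquad
a_\e(y)=\frac\tau r\,a(ry)=A_+\frac{a(ry)}{a(r)}.
\]
Then \eqref{e:X} becomes
\begin{equation}\label{e:Y}
Y^\e=V^\e+N^\e,\qquad V^\e(t)=\int_0^ta_\e(Y^\e(s))\,\di s,\qquad
N^\e(t)=\int_0^tb(rY^\e(s-))\,\di Z_\e(s).
\end{equation}

\begin{lem}\label{l:a}
Let $L\ge1$.

\noindent 1. $|a_\e(y)|\le C(1+|y|)$ on $\bR$, and $a_\e\to\bar a$ locally uniformly as
$\e\to0$.

\noindent 2. There is $c_L>0$, independent of $\e$, such that
$|a_\e(y)|\ge c_L|y|^{\beta/2}$ for $1\le|y|\le L/r$.

\noindent 3. $w_L(\eta):=\sup\big\{|a(x)/a(y)-1|\colon 0<|y|\le L,\ |x/y-1|\le\eta\big\}\to0$
as $\eta\downarrow0$.
\end{lem}

\begin{proof}
For $y>0$ we have $a_\e(\pm y)=a_\e(\pm1)\,a(\pm ry)/a(\pm r)$. The numbers $|a_\e(\pm1)|$
are bounded away from $0$ and $\infty$ and tend to $A_\pm$. So Potter's bound, applied to
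this ratio and to its inverse with $\delta=(\beta\wedge(1-\beta))/2$, gives
$|a_\e(y)|\le C(|y|^{\beta/2}\vee|y|)$ for $|y|\le1/r$, and statement~2. For $|y|\ge1/r$,
the linear growth of $a$ gives $|a_\e(y)|\le C\tau|y|$. The convergence in~1 follows from the
uniform convergence theorem away from zero, and from the bound $C|y|^{\beta/2}$ near zero.

For~3, it suffices to check that $a(x_n)/a(y_n)\to1$ if $x_n/y_n\to1$ and the $y_n$ have
constant sign and converge. This follows from continuity if their limit is not zero, and from
the uniform convergence theorem if it is zero.
\end{proof}

Write $Z=\tilde Z+J$, where $\tilde Z$ is the compensated sum of the jumps of modulus at most
one, and $J$ is a linear function plus a compound Poisson process. Let $|J|(t)$ be the total
variation of $J$ on $[0,t]$. As $J$ has no jumps near $t=0$, the variable
$\xi=\sup_{0<t\le T}|J|(t)/t$ is a.s.\ finite. Its law does not depend on $\e$. In the
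corresponding decomposition $Z_\e=\tilde Z_\e+J_\e$ we have
\begin{equation}\label{e:J}
|J_\e|(t)\le\xi\,\frac\tau u\,t,\quad t\le T/\tau,
\end{equation}
and $\tilde Z_\e$ is a centred L\'evy process with jump measure
$\nu_\e(B)=\nu(uB\cap[-1,1])/\rho(u)$. Fix $p\in(1,\alpha)$.

\begin{lem}\label{l:Z}
We have $m:=\sup_\e\int(z^2\wedge|z|^p)\,\nu_\e(\di z)<\infty$, and $Z_\e\Rightarrow\Za$ in
$D([0,\infty),\bR)$.
\end{lem}

\begin{proof}
By \textbf{A}$_Z$, both tails of $\nu_\e$ converge pointwise to those of $\nu^{(\alpha)}$.
They vanish for $z>1/u$ and are at most $C\rho(uz)/\rho(u)$ for $0<z\le1/u$. By Potter's
bound they are at most $C(z^{-\alpha-\delta}\vee z^{-\alpha+\delta})$, and for small $\delta$
this is integrable against $(z\wedge z^{p-1})\,\di z$. Now use the identity
\[
\int_{(0,\infty)}\varphi\,\di\nu_\e=\int_0^\infty\varphi'(z)\,\nu_\e([z,\infty))\,\di z
\]
and its analogue on $(-\infty,0)$. The choice $\varphi(z)=z^2\wedge|z|^p$ gives $m<\infty$.
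The choice $\varphi(z)=\mathrm e^{\mathrm i\lambda z}-1-\mathrm i\lambda z$ and dominated
convergence give $\tilde Z_\e(1)\Rightarrow\Za(1)$. By \eqref{e:scales} and \eqref{e:J},
also $Z_\e(1)\Rightarrow\Za(1)$. For L\'evy processes, weak convergence at time one implies
weak convergence in $D([0,\infty),\bR)$ \citep[Corollary~VII.3.6]{JS03}.
\end{proof}

\section{A linear estimate for the noise}\label{s:noise}

For a function $f$ put
\[
\|f\|_\e=\sup_{0\le t\le T/\tau}\frac{|f(t)|}{1\vee t}.
\]

\begin{lem}\label{l:noise}
There is a constant $C$ such that for all $\e$, all $R>0$ and all
$(\mathcal F_{\tau t})$-predictable processes $H$ with $|H|\le1$,
\[
\P\Big(\Big\|\int_0^\cdot H\,\di Z_\e\Big\|_\e>2R\Big)\le\P(\xi>R)+\frac CR.
\]
\end{lem}

\begin{proof}
By \eqref{e:J}, $\|\int_0^\cdot H\,\di J_\e\|_\e\le\xi$. Let
$I(s)=\sup_{t\le s}|\int_0^tH\,\di\tilde Z_\e|$. For $s\ge1$, split the jumps of
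$\tilde Z_\e$ at the level $x=s^{1/p}\ge1$. Doob's $L^2$ inequality for the small jumps and
the expected total variation for the compensated large jumps give
\[
\E I(s)\le2\Big(s\int_{|z|\le x}z^2\,\nu_\e(\di z)\Big)^{1/2}
+2s\int_{|z|>x}|z|\,\nu_\e(\di z)
\le2(smx^{2-p})^{1/2}+2smx^{1-p}=Cs^{1/p}.
\]
Since $1/(1\vee t)=\int_{1\vee t}^\infty s^{-2}\,\di s$ and $I$ is nondecreasing,
\[
\E\Big\|\int_0^\cdot H\,\di\tilde Z_\e\Big\|_\e\le\int_1^\infty\frac{\E I(s)}{s^2}\,\di s
\le C\int_1^\infty s^{1/p-2}\,\di s<\infty.
\]
It remains to apply Markov's inequality.
\end{proof}

\begin{cor}\label{c:tight}
Along any sequence $\e\to0$, the variables $K_\e=\|N^\e\|_\e$ are tight, the processes
$V^\e$ are tight in $C([0,\infty),\bR)$, and $N^\e\Rightarrow\Za$ in $D([0,\infty),\bR)$.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{l:noise}, as $b$ is bounded. Fix $S\ge1$ and let
$\e$ be so small that $S\le T/\tau$. Lemma~\ref{l:a}(1) and Gronwall's inequality give
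\begin{equation}\label{e:Gr}
1+\sup_{t\le S}|Y^\e(t)|\le(1+K_\e S)\,\mathrm e^{CS}.
\end{equation}
So the Lipschitz constants of $V^\e$ on $[0,S]$ are tight, and the Arzel\`a--Ascoli theorem
gives the second claim.

For $\eta>0$, let $H(s)$ be $(b(rY^\e(s-))-1)/\eta$ truncated to $[-1,1]$. By \eqref{e:Gr}
and the continuity of $b$, with probability tending to one the truncation is inactive on
$[0,S]$. In that case $N^\e-Z_\e=\eta\int_0^\cdot H\,\di Z_\e$ on $[0,S]$. Since $\eta$ is
arbitrary, Lemma~\ref{l:noise} shows that $\sup_{t\le S}|N^\e(t)-Z_\e(t)|\to0$ in
probability. Lemma~\ref{l:Z} now gives the third claim.
\end{proof}

\section{A linear barrier. Behaviour of the model equation}\label{s:barrier}

The next lemma is used in the proofs of both theorems.

\begin{lem}\label{l:barrier}
Let $0<S<S'\le\infty$, $K\ge0$ and $M\ge K+1$. Let $f$ be continuous, $y$ c\`adl\`ag, and
$v(t)=v(S)+\int_S^tf(y(s))\,\di s$. Assume that for all $t\in[S,S')$
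\[
|y(t)-v(t)|\le Kt,\qquad\text{and}\qquad f(y(t))\ge M\ \text{ whenever } y(t)\ge S.
\]
If $v(S)>MS$, then $v(t)>Mt$ for all $t\in[S,S')$.
\end{lem}

\begin{proof}
Otherwise there is a first $t_1\in(S,S')$ with $v(t_1)=Mt_1$. On $[S,t_1]$ we have
$y(t)\ge(M-K)t\ge S$. Hence $v(t_1)\ge v(S)+M(t_1-S)>Mt_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
We work on $D([0,\infty),\bR)$ and write $\P$ for the law of $\Za$. By the strong law of
large numbers, $z(t)=o(t)$ as $t\to\infty$ for almost every $z$.

\emph{Step 1. Extremal solutions.} Let $A=A_+\vee A_-$, and let $g$ solve the linear
equation $g=|z|+A\int_0^\cdot(1+g)\,\di s$. By Gronwall's inequality, all solutions of
\eqref{e:y} lie in the set $\{y\colon|y|\le g\}$. The map
$y\mapsto z+\int_0^\cdot\bar a(y)\,\di s$ preserves both this set and the order of functions.
Its iterates starting from $-g$ and from $g$ therefore converge monotonically to the least
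solution $\underline y$ and the greatest solution $\overline y$, and these are measurable in
$z$. Put
\[
\Omega_+=\{\underline y(t)\to+\infty\},\qquad
\Omega_-=\{\overline y(t)\to-\infty\},\qquad G=(\Omega_+\cup\Omega_-)^c.
\]
On $\Omega_\pm$ all solutions tend to $\pm\infty$. We have to show that $\P(G)=0$.

\emph{Step 2. Solutions separate.} Let $z(t)=o(t)$, and let $y_1,y_2$ satisfy
$\di y_i=\bar a(y_i)\,\di t+\di z$ on $[h,\infty)$. We claim that
\begin{equation}\label{e:sep}
\text{if } y_1(h)<y_2(h),\quad\text{then}\quad
y_1(t)\to-\infty\ \text{ or }\ y_2(t)\to+\infty.
\end{equation}
Suppose that neither holds. For all large $S$, Lemma~\ref{l:barrier} applies to $y_2$ and
$v=y_2-z$ with $K=1$, $M=2$, $S'=\infty$. As $y_2\not\to+\infty$, it forces $v(S)\le2S$.
Thus $y_2(t)\le3t$, and likewise $y_1(t)\ge-3t$, for large $t$. The difference
$\Delta=y_2-y_1$ is absolutely continuous with $\Delta'=\bar a(y_2)-\bar a(y_1)$, so it
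increases and stays positive. On $[-3t,3t]$ the slope of $\bar a$ is at least
$ct^{\beta-1}$, with some $c>0$. Hence $\Delta'\ge ct^{\beta-1}\Delta$ for large $t$, and
$\Delta$ grows at least like $\exp(ct^\beta/\beta)$. This contradicts $\Delta(t)\le6t$.

\emph{Step 3. Shifting the starting time.} Let $G_h=\{z\colon z(h+\cdot)-z(h)\in G\}$, and
let $\underline y_h,\overline y_h$ be the extremal solutions that start from zero at time
$h$. On $G\cap G_h$, neither $\underline y$ nor $\underline y_h$ tends to $+\infty$, and
neither $\overline y$ nor $\overline y_h$ tends to $-\infty$. Applying \eqref{e:sep} to the
pairs $(\overline y_h,\underline y)$ and $(\overline y,\underline y_h)$, we get
\[
\underline y(h)\le0\le\overline y(h)\quad\text{a.s.\ on } G\cap G_h.
\]
For $h\le1$, both $\underline y(h)$ and $\overline y(h)$ are within $h\zeta$ of $z(h)$, where
$\zeta=A(1+\sup_{[0,1]}g)$. So $|z(h)|\le h\zeta$ a.s.\ on $G\cap G_h$. By self-similarity,
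for every $R>0$,
\[
\P(G\cap G_h)\le\P(\zeta>R)+\P\big(|z(1)|\le Rh^{1-1/\alpha}\big).
\]
Since $\alpha>1$ and a stable law has no atoms, $\P(G\cap G_h)\to0$ as $h\downarrow0$. By
Bonferroni's inequality and stationarity of increments, for every $n$,
\[
1\ge\P\Big(\bigcup_{j=1}^nG_{jh}\Big)\ge n\P(G)-\sum_{1\le i<j\le n}\P(G\cap G_{(j-i)h})
\to n\P(G),\quad h\downarrow0.
\]
Hence $\P(G)=0$.

Finally, choose $\lambda>0$ with $\lambda^{1/(1-\beta)-1/\alpha}=\e$. Then
$\lambda^{-1/(1-\beta)}\bar X^\e(\lambda\,\cdot)$ solves \eqref{e:y} with
$z=\lambda^{-1/\alpha}\Za(\lambda\,\cdot)$, which is a copy of $\Za$. This gives
$\bar p_\pm=\P(\Omega_\pm)$.
\end{proof}

\section{Behaviour of $X^\e$ beyond the barrier. Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1. Passing to a single path.} Take any sequence $\e\to0$. By
Corollary~\ref{c:tight} and the theorems of Prokhorov and Skorokhod, we can pass to a
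subsequence and to a new probability space on which
\[
(V^\e,N^\e,K_\e)\to(V,\Za,K_0)\quad\text{a.s.\ in }
C([0,\infty),\bR)\times D([0,\infty),\bR)\times\bR.
\]
On this space put $Y^\e=V^\e+N^\e$ and $X^\e(t)=rY^\e(t/\tau)$. The law of $X^\e$, the
formula for $V^\e$ in \eqref{e:Y} and the identity $K_\e=\|N^\e\|_\e$ are preserved. The
paths $Y^\e$ converge to $Y=V+\Za$ locally boundedly and at all but countably many times. By
Lemma~\ref{l:a}(1) and dominated convergence, $V=\int_0^\cdot\bar a(Y)\,\di s$. Thus $Y$
solves \eqref{e:y} with $z=\Za$. On the event $\{\Za\in\Omega_\pm\}$, Theorem~\ref{t:model}
gives $\bar a(Y(t))\to\pm\infty$, and hence
\begin{equation}\label{e:super}
V(t)/t\to\pm\infty,\quad t\to\infty.
\end{equation}
We show that $X^\e\to x^\pm$ uniformly on $[0,T]$, a.s.\ on this event. The two cases are
symmetric, so we fix an outcome with $\Za\in\Omega_+$ for which all the above holds.

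\emph{Step 2. The noise is small relative to the drift.} Put $K=\sup_\e K_\e<\infty$ and
\[
U^\e(t)=rV^\e(t/\tau)=\int_0^ta(X^\e(s))\,\di s.
\]
By \eqref{e:scales},
\begin{equation}\label{e:XU}
\sup_{t\le T}|X^\e(t)-U^\e(t)|\le KTr/\tau\to0.
\end{equation}
The linear growth of $a$ and Gronwall's inequality then give $L\ge1$ such that
$|X^\e|,|U^\e|\le L$ on $[0,T]$ for all $\e$.

Let $M\ge K+1$. By \eqref{e:super} there is $S\ge1$ with $V(S)>MS$ and
$c_LS^{\beta/2}\ge M$. For small $\e$ we have $S<T/\tau$ and $V^\e(S)>MS$. On $[S,T/\tau)$ we
have $|Y^\e(t)-V^\e(t)|\le Kt$ and $Y^\e\le L/r$, while $a_\e\ge M$ on $[S,L/r]$ by
Lemma~\ref{l:a}(2). So Lemma~\ref{l:barrier} yields $V^\e(t)>Mt$ on $[S,T/\tau)$. In the
original variables it follows that
\begin{equation}\label{e:ratio}
U^\e(t)>0\quad\text{and}\quad\Big|\frac{X^\e(t)}{U^\e(t)}-1\Big|\le\frac KM,
\qquad S\tau\le t<T.
\end{equation}

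\emph{Step 3. The chain rule.} For $t\in[S\tau,T]$,
\[
F(U^\e(t))=F(U^\e(S\tau))+\int_{S\tau}^t\frac{a(X^\e(s))}{a(U^\e(s))}\,\di s,
\]
and by \eqref{e:ratio} the integrand differs from $1$ by at most $w_L(K/M)$. On the initial
interval $[0,S\tau]$ we have $|U^\e|\le S\tau\max_{[-L,L]}|a|\to0$. Therefore
\[
\limsup_{\e\to0}\ \sup_{t\le T}|F(U^\e(t))-t|\le Tw_L(K/M).
\]
By Lemma~\ref{l:a}(3), the right-hand side tends to zero as $M\to\infty$. Hence
$U^\e(t)\to F^{-1}(t)=x^+(t)$ uniformly on $[0,T]$, and by \eqref{e:XU} the same is true of
$X^\e$.

The initial sequence and $T$ were arbitrary, so for all $T\ge1$ and $\delta>0$,
\[
\liminf_{\e\to0}\P\Big(\sup_{t\le T}|X^\e(t)-x^\pm(t)|<\delta\Big)
\ge\P(\Za\in\Omega_\pm)=\bar p_\pm.
\]
Every neighbourhood of $x^\pm$ in $D([0,\infty),\bR)$ contains such a tube, and the tubes
around $x^+$ and $x^-$ are disjoint for small $\delta$. Since $\bar p_++\bar p_-=1$, the
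portmanteau theorem completes the proof.
\end{proof}

\end{document}
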